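\documentclass[reprint,amsmath,amssymb,aps,pra,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotic stability of bubbles and W-shaped modes under fractional diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bubbles and W-shaped modes, pinned to Gaussian barriers in a defocusing Kerr medium with fractional diffraction, get rid of small perturbations by radiating them. For every L\'evy index $0<\alpha<2$ the mode is unique and minimizes the energy. Unless the barrier height belongs to a discrete set, the linearized problem has no eigenvalues. For all other heights and $1<\alpha<2$, we derive from the full nonlinear equation a decay estimate for every perturbation of small energy: the energy left near the barriers, averaged over a propagation distance $Z$, is $O(Z^{-1+1/\alpha})$. For $10/7<\alpha<2$ the field itself converges to the mode, locally uniformly and up to a phase.
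\end{abstract}

\maketitle

\section{Introduction}

Defocusing media support dark modes on a nonzero background \cite{KLD}. Those without a phase jump are called bubbles \cite{Bar}. For ordinary diffraction, the stability theory of dark modes is well developed. Dark solitons of the uniform medium are asymptotically stable \cite{BGS,KM,HM}, and the bubble pinned to a delta-functional barrier is an orbitally stable energy minimizer \cite{ILR}.

Fractional diffraction originates in Laskin's quantum mechanics \cite{Laskin}, and an optical implementation was proposed by Longhi \cite{Longhi}. In this setting, Zeng \emph{et al.} \cite{Zeng} found bubbles and W-shaped modes supported by one and two Gaussian barriers. They concluded that the modes are stable from computed spectra and simulations, chiefly at the L\'evy index $\alpha=1.6$. Fractional dark solitons in complex potentials were later studied numerically too \cite{PT}. Orbital stability has recently been proved for defocusing fractional standing waves that vanish at infinity \cite{PS}. We know of no proof of stability for the modes of Ref.~\cite{Zeng}, and of no asymptotic stability theorem for a fractional Schr\"odinger equation with a nonzero background.

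Here we establish both. Theorem~\ref{t1}, on existence and Lyapunov stability, adapts standard variational arguments. The new results are Theorem~\ref{t2}, which rules out internal modes, and above all Theorem~\ref{t3}, which shows that the perturbed field relaxes to the mode. The barriers may be arbitrarily high. The perturbation needs only small energy, with no symmetry and no further decay or smoothness.

Section~\ref{s2} sets up the model and the stability problem. Section~\ref{s3} contains the main theorems and their proofs. Section~\ref{s4} summarizes them and lists what remains open.

\section{The model and analytical tools}\label{s2}

\subsection{Basic equations}

The model of Ref.~\cite{Zeng} is $iE_z=\frac12(-\partial_x^2)^{\alpha/2}E+VE+4|E|^2E$, with Gaussian barriers of height $A$ and propagation constant $k<0$. Put $E=\frac12\sqrt{|k|}\,e^{ikz}\psi$, and take $|k|z$ and $(2|k|)^{1/\alpha}x$ as the new $z$ and $x$. Then
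\begin{equation}\label{nls}
i\psi_z=\Lambda\psi+\cN(v,\psi),\qquad \cN(v,\psi)=(v+|\psi|^2-1)\psi,\qquad \Lambda=(-\partial_x^2)^{\alpha/2}.
\end{equation}
Here $v=a\,g(x)$ with $a=A/|k|\ge0$, and $g$ is any fixed finite sum of positive Gaussians. One Gaussian gives the bubble and two give the W-shaped mode.

Throughout, $0<\alpha<2$ and $s=\alpha/2$. We write $\ip\cdot\cdot$ for the $L^2$ product, $\jx=(1+x^2)^{1/2}$, and
\[
\Delta f=f(x)-f(y),\qquad f^\sharp=\tfrac12\big(f(x)+f(y)\big),\qquad\text{so that}\quad \Delta(f_1f_2)=f_1^\sharp\Delta f_2+f_2^\sharp\Delta f_1 .
\]
Then $\Lambda f=\mathrm{p.v.}\int K\Delta f\,dy$ with $K=c_\alpha|x-y|^{-1-\alpha}$, and $[f]^2=\iint K|\Delta f|^2$ defines the seminorm of $H^s$. Constants in $\lesssim$ may depend on $\alpha$ and $v$.

Stationary modes solve
\begin{equation}\label{stat}
\Lambda U+(v+U^2-1)U=0,\qquad U>0,\qquad U(\pm\infty)=1 .
\end{equation}
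Following Refs.~\cite{LM,FLS}, we factor out the mode: $\psi=Uw$. With $n=|\psi|^2-U^2$ and $J=KU(x)U(y)$, Eq.~\eqref{nls} becomes
\begin{equation}\label{w}
iU^2w_z=M[w]:=\cL w+U^2nw,\qquad \cL w=\mathrm{p.v.}\int J\Delta w\,dy .
\end{equation}
Its Hamiltonian is the energy of the perturbation,
\begin{equation}\label{energy}
\cE=\int e\,dx,\qquad e(x)=\frac12\int J|\Delta w|^2dy+\frac12n^2 .
\end{equation}
We use two local measures of the perturbation:
\[
\cE_R=\int_{-R}^Re\,dx,\qquad D_L=\int_{-L}^Ln^2dx+\int_{-L}^L\!\int_{-L}^L|\Delta w|^2dx\,dy .
\]

\subsection{The variational construction}

\begin{theorem}\label{t1}
Equation \eqref{stat} has exactly one smooth solution. It satisfies $1-U\in H^m$ for all $m$, and
\begin{equation}\label{tail}
|U'|+|U''|\lesssim\jx^{-1-\alpha}.
\end{equation}
For every $L$ and every field $\psi$ of finite energy,
\begin{equation}\label{lyap}
\big\||\psi|-U\big\|_{H^s}^2+\inf_{\beta\in\mathbb R}\|\psi-e^{i\beta}U\|^2_{H^s(-L,L)}\le C_L\,\cE .
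\end{equation}
Hence the mode is Lyapunov stable among solutions whose energy does not increase.
\end{theorem}

\begin{proof}
Minimize $\ip u{\Lambda u}+\int vU^2+\frac12\int(1-U^2)^2$ over real $u=1-U\in H^s$. Replacing $U$ by $\min(|U|,1)$ does not increase this functional. For $0\le U\le1$ it controls $\|u\|_{H^s}^2$, so a minimizer exists by lower semicontinuity. The minimizer solves the equation, and $u\in H^m$ follows by iteration because $H^m\cap L^\infty$ is an algebra. At a zero of $U$ we would have $\Lambda U<0$, against the equation. Thus $\inf U>0$, and $J$ is comparable to $K$.

If $Uw$ is another solution, then $\cL w+U^4(w^2-1)w=0$, $w>0$ and $w(\pm\infty)=1$. The left side is positive at a global maximum above $1$ and negative at a global minimum below $1$. So $w=1$.

Let $L_+=\Lambda+v+3U^2-1$. Suppose that a smooth $f$ tends to zero at infinity and $|L_+f|\lesssim\jx^{-1-\alpha}$. The function $f_0=\langle x/\ell\rangle^{-1-\alpha}$ obeys $|\Lambda f_0|\le C\ell^{-\alpha}f_0\le f_0/2$ for large $\ell$. Outside a compact set, $v+3U^2-1\ge1$. For large $C'$ we have $C'f_0\pm f>0$ on that set and $L_+(C'f_0\pm f)\ge0$ off it. A negative minimum is then impossible, so $|f|\le C'f_0$. This applies first to $U'$ and then to $U''$, giving \eqref{tail}.

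Finally, $\||w|-1\|_{H^s}^2\lesssim\cE$. If $c$ is the mean of $w$ on $(-L,L)$, Poincar\'e's inequality bounds $\|w-c\|_{H^s(-L,L)}$, and hence $||c|-1|$, by $C_L\cE^{1/2}$. This proves \eqref{lyap}.
\end{proof}

For $\alpha>1$ the evolution is globally well defined, by the argument used for $\alpha=2$ \cite{Gerard}. Indeed, $H^s\subset L^\infty$, so $\cE$ bounds $\|\psi\|_\infty$, $[\psi]$ and $\|\cN\|_{H^s}$. Write $\psi=\psi_*+f$, where $\psi_*$ is a mollification of the input. The equation for $f$ has a locally Lipschitz nonlinearity in $H^m$ for each $m\ge s$. Contraction gives local existence, uniqueness, continuous dependence and persistence of regularity. Thus $\cE$ is conserved, and the bound on $\cN$ makes the solution global. Identities below are derived for smooth solutions and extended by this continuity.

\subsection{The formulation of the stability problem}

Let $L_\pm=\Lambda+Q_\pm$, where $Q_-=v+U^2-1$ and $Q_+=Q_-+2U^2$. Since $\cL=UL_-U$, we have $L_-\ge0$ and $L_+\ge2\inf U^2>0$. Put $w=re^{i\theta}$ and $n=2Up$. The linearization of Eq.~\eqref{w} is
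\begin{equation}\label{lin}
p_z=U^{-1}\cL\theta,\qquad \theta_z=-U^{-1}L_+p .
\end{equation}
Its energy space is $X=\mathcal H\oplus\mathcal K$. Here $\mathcal H$ is $H^s$ with squared norm $\ip p{L_+p}$. The space $\mathcal K$ consists of functions with $[\theta]<\infty$, modulo constants, with squared norm $\frac12\iint J|\Delta\theta|^2$. Test functions are dense in it.

The operator $Y=-U^{-1}L_+$ from $\mathcal H$ to $\mathcal K$ is closed on its maximal domain $H^{3s}$. Its adjoint is $-U^{-1}\cL$, with domain $\{\theta:\cL\theta\in H^s\}$. Thus the generator $(p,\theta)\mapsto(-Y^*\theta,Yp)$ of \eqref{lin} is skew-adjoint. In particular, the spectrum is purely imaginary for all parameters, as observed in Ref.~\cite{Zeng}.

Zero is not an eigenvalue in $X$. Indeed, $Yp=0$ means that $U^{-1}L_+p\in H^{-s}$ is constant, so $p=0$, and $Y^*\theta=0$ makes $\theta$ orthogonal to all test functions. A nonzero eigenvalue $i\omega$ corresponds to an eigenvalue $\omega^2$ of $B=L_-L_+$ in $\mathcal H$. Equivalently, there is an \emph{internal mode}: a nonzero real pair $p$, $q=U\theta$, lying in every $H^m$, with
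\begin{equation}\label{eig}
L_+p=\omega q,\qquad L_-q=\omega p,\qquad\omega>0 .
\end{equation}

\section{Analytical results}\label{s3}

Call $a$ \emph{exceptional} if an internal mode exists.

\begin{theorem}\label{t2}
Fix $g$ and $0<\alpha<2$. Each bounded interval contains at most finitely many exceptional values of $a$, and $a=0$ is not exceptional.
\end{theorem}

\begin{theorem}\label{t3}
Let $1<\alpha<2$ and let $a$ be nonexceptional. There are $\varepsilon,C>0$ such that every solution of Eq.~\eqref{nls} with $\cE\le\varepsilon^2$ has the following properties.

(i) For all $R\ge1$, $Z>0$ and $z_0$,
\begin{equation}\label{main}
\frac1Z\int_{z_0}^{z_0+Z}\cE_R(z)\,dz\le C\Big(\frac RZ\,\cE+R^{1-\alpha}\Big).
\end{equation}

(ii) If $\alpha>10/7$, then for every $L$,
\begin{equation}\label{conv}
\lim_{z\to\infty}\ \sup_{|x|\le L}\big|e^{-i\arg\psi(0,z)}\psi(x,z)-U(x)\big|=0 .
\end{equation}
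\end{theorem}

The choice $R=Z^{1/\alpha}$ in \eqref{main} gives the rate $Z^{-1+1/\alpha}$. More generally, the energy leaves, on average, every region of width $o(Z)$.

\subsection{Absence of internal modes}

An internal mode would be embedded in the continuous spectrum. Criteria that exclude embedded eigenvalues of nonlocal operators \cite{ILS} impose conditions on the potential, and our $Q_\pm$ are not explicit. We prove Theorem~\ref{t2} by continuation in $a$ instead. We use the complex scaling of Aguilar and Combes \cite{AC} and Howland's observation on Puiseux series of resonances \cite{How}. Let $\mathcal P$ be the set of pairs $(a,\omega^2)$ for which \eqref{eig} has a solution. It contains no point with $a=0$, where $B=\Lambda(\Lambda+2)$.

\emph{Step 1: complex scaling.} For real $b$, the function $U_b(x)=U(e^bx)$ solves
\[
e^{-\alpha b}\Lambda U_b+\big(ag(e^bx)+U_b^2-1\big)U_b=0 .
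\]
Since $g$ is a sum of Gaussians and $L_+$ is invertible, the implicit function theorem extends $1-U_b\in H^6$ analytically to complex $(a,b)$ near any $(a_0,0)$. By uniqueness, the extension agrees with $U(e^bx)$ for real $b$ and $a\ge0$. In particular, $xU'\in H^6$ depends continuously on $a$.

The dilated operators $L_\pm^b$ and $B^b=L_-^bL_+^b:H^{5s}\to H^s$ are analytic in $(a,b)$. The operator $B^b$ differs from $e^{-\alpha b}\Lambda(e^{-\alpha b}\Lambda+2)$ by a compact one. Hence $B^b-\mu$ is Fredholm of index zero off the curve $\{t(t+2):t\in e^{-\alpha b}[0,\infty)\}$. For $a\ge0$, $B$ is symmetric and nonnegative in $\mathcal H$. So $B+1$ is invertible and $B$ is self-adjoint.

Fix a small $b$ with $\im b>0$. The curve then lies in the open lower half-plane, apart from the origin, and $B^b+1$ is still invertible. By the analytic Fredholm theorem, $(B^b-\mu)^{-1}$ is meromorphic near $\{\im\mu\ge0,\ \mu\ne0\}$. For Hermite functions $f,h$ and $a\ge0$,
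\begin{equation}\label{abc}
\int f\,(B-\mu)^{-1}h\,dx=e^b\int f_b\,(B^b-\mu)^{-1}h_b\,dx,\qquad\im\mu>0,
\end{equation}
where $f_b(x)=f(e^bx)$. This holds for real $b$ and $\mu$ near $-1$ by a change of variable, and extends analytically, first in $b$ and then in $\mu$. The dilated Hermite functions span a dense subspace of $H^s$. Therefore $B^b$ has no eigenvalue with $\im\mu>0$. Moreover, $-i\delta(B-\mu_0-i\delta)^{-1}$ tends strongly, as $\delta\downarrow0$, to the eigenprojection of $B$ at $\mu_0>0$. By \eqref{abc}, that projection is nonzero exactly when $(B^b-\mu)^{-1}$ has a pole at $\mu_0$. So $B$ and $B^b$ have the same positive eigenvalues. It follows that $\mathcal P$ is closed in $[0,\infty)\times(0,\infty)$.

\emph{Step 2: for bounded $a$, the frequencies $\omega$ stay away from $0$ and $\infty$.} For real $b$, the pair $p_b,q_b$ solves \eqref{eig} with $L_\pm^b$ and the same $\omega$. Hence $\ip{p_b}{(L_+^b-L_+)p}+\ip{q_b}{(L_-^b-L_-)q}=0$. Dividing by $b$ and letting $b\to0$ gives
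\begin{equation}\label{vir0}
\alpha\ip p{\Lambda p}+\alpha\ip q{\Lambda q}=\ip p{xQ_+'p}+\ip q{xQ_-'q}.
\end{equation}
Consequently $\omega(\|p\|_2^2+\|q\|_2^2)=\ip p{L_-q}+\ip q{L_+p}\lesssim\|p\|_2^2+\|q\|_2^2$, and $\omega$ is bounded above.

For the lower bound, set $\xi=xU'/U$. Differentiating $L_-^bU_b=0$ in $b$ gives $U^2(\alpha Q_-+xQ_-')=-\cL\xi$. For any constant $c$, the product rule for $\Delta$ gives
\begin{equation}\label{prod}
\iint J\zeta^\sharp(\Delta\theta)^2=2\ip{\cL\theta}{\zeta(\theta-c)}-\ip{\cL\zeta}{(\theta-c)^2}.
\end{equation}
Use this with $\zeta=\xi$, $c=0$ and $\cL\theta=\omega Up$. Then \eqref{vir0} becomes
\begin{equation}\label{vir1}
\alpha\ip p{\Lambda p}+\alpha\ip q{L_-q}=\ip p{xQ_+'p}-2\ip{\xi p}{L_+p}+\iint J\xi^\sharp(\Delta\theta)^2 .
\end{equation}
Suppose that $\omega\to0$ along a sequence on which $a$ converges. Normalize $\ip p{L_+p}=\ip q{L_-q}=1$. The functions $U^{-1}L_+p=\omega\theta$ are bounded in $H^{-s}$, and their seminorms tend to zero. So they tend weakly to zero in $H^s$, and $p\rightharpoonup0$ in $H^{3s}$. The first two terms on the right of \eqref{vir1} therefore tend to zero.

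Also $\cL\theta=\omega Up\to0$ in $L^2$, so $\theta\rightharpoonup0$ in $\mathcal K$. Let $c$ be the mean of $\theta$ on $(-1,1)$. Then $\theta-c\to0$ in $L^2_{\rm loc}$. Poincar\'e's inequality on dyadic intervals gives $\int_{-L}^L(\theta-c)^2\lesssim L^\alpha+L\log^2L$ for $L\ge2$. Hence $\int\jx^{-1-\alpha}(\theta-c)^2\to0$. For a test function $\zeta$ we have $|\cL\zeta|\lesssim\jx^{-1-\alpha}$, so \eqref{prod} tends to zero. Approximating $\xi$ uniformly by test functions shows that the last term of \eqref{vir1} tends to zero too. But the left side is at least $\alpha$, a contradiction. Thus $\mathcal P\cap\{a\le a_1\}$ is compact for every $a_1$.

\emph{Step 3: continuation.} Suppose that $\mathcal P$ has an accumulation point. By compactness there is one, $(a_0,\mu_0)$, with the least $a_0$, and $a_0>0$. The eigenvalues of $B^b$ near $\mu_0$ form finitely many Puiseux cycles \cite{Kato}. One of them is real for a sequence of values of $a$ tending to $a_0$ from one side. Write this cycle as
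\[
a=a_0\pm\tau^m,\qquad\mu(\tau)=\sum_jc_j\tau^j,
\]
with $\mu$ real along a sequence $\tau\downarrow0$. Then all $c_j$ are real. Whenever $\tau^m$ is real, Step 1 shows that both $\mu(\tau)$ and $\mu(\bar\tau)=\overline{\mu(\tau)}$ have nonpositive imaginary part. So $\mu(\tau)$ is real. Taking $\arg\tau=\pi/m$ gives $c_j\sin(j\pi/m)=0$. Thus $\mu$ is a real analytic function of $a$ on both sides of $a_0$. Its graph lies in $\mathcal P$ and provides accumulation points with $a<a_0$, a contradiction. This proves Theorem~\ref{t2}.

\subsection{Emission of the energy}

From now on $1<\alpha<2$ and $\cE\le\varepsilon^2$ is small. By Sobolev embedding, $|r-1|\lesssim\varepsilon$ and $|\Delta w|\lesssim\varepsilon|x-y|^{s-1/2}$. So the phase $\theta$ is continuous, although it may wind without bound at large distances. As in Refs.~\cite{BGS,AIT}, we use a weighted momentum,
\begin{equation}\label{I}
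I[\varphi]=\int\varphi\,n\,\theta_x\,dx,\qquad |I[\varphi]|\lesssim\int\|\varphi\|_{C^1[x-3,x+3]}\,e(x)\,dx .
\end{equation}
To define $I$ and obtain this bound, take a partition of unity on unit scale. On each piece, pair $\theta_x\in H^{s-1}$ with $\varphi n\in H^s\subset H^{1-s}$, and use $|\Delta\theta|\lesssim|\Delta w|$ there.

\begin{lemma}\label{l1}
Let $\rho\ge0$ be a test function, $\varphi=\int_0^x\rho^2$ and $\sigma=\varphi U'/U$. Put
\[
\Omega(x,y)=\frac1{y-x}\int_x^y\big(|\rho(t)-\rho(x)|^2+|\rho(t)-\rho(y)|^2\big)dt,\qquad \Sigma(x)^2=\int K|\Delta\sigma|^2dy .
\]
With $\kappa=(\alpha-1)/4$, and with $\varepsilon$ and $C_0$ independent of $\rho$,
\begin{equation}\label{vir}
\frac{dI[\varphi]}{dz}\ge\int(\kappa\rho^2-C_0|\sigma|)\,e-C_0\iint K\Omega\,\big(|\Delta w|^2+n(x)^2\big)-C_0\int\Sigma\,|n|\sqrt e .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{w} reads $n_z=\delta\cE/\delta\theta$, $\theta_z=-\delta\cE/\delta n$. Hence $dI/dz$ is the variation of $\cE$ under $\delta\theta=\varphi\theta_x$, $\delta n=(\varphi n)_x$. In terms of $w$, this variation is
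\[
\delta w=\varphi w_x+(\tfrac12\rho^2+\sigma)G,\qquad G=w-1/\bar w .
\]
The term $\varphi w_x$ contributes $\frac12\iint J(\varphi(x)\partial_x+\varphi(y)\partial_y)|\Delta w|^2$ to the variation of the double integral in $\cE$. Integrating by parts, we obtain
\begin{equation}\label{id}
\frac{dI}{dz}=\frac12\iint J|\Delta w|^2\Big[(1+\alpha)\frac{\Delta\varphi}{x-y}-2(\rho^2)^\sharp-2\sigma^\sharp\Big]
+\re\iint J\,\overline{\Delta w}\,\Delta\big[(\tfrac12\rho^2+\sigma)G\big]+\frac12\int\rho^2n^2 .
\end{equation}
Average the inequality $\rho(t)^2\ge(1-\lambda)\rho(x)^2-\lambda^{-1}|\rho(t)-\rho(x)|^2$, and its analogue for $y$, over $t$ between $x$ and $y$. For small $\lambda$ this gives
\[
(1+\alpha)\frac{\Delta\varphi}{x-y}-2(\rho^2)^\sharp\ge2\kappa(\rho^2)^\sharp-C\Omega .
\]
Expand the second term of \eqref{id} by the product rule. Since $|\Delta(1/\bar w)|=|\Delta w|/(r(x)r(y))$, we have
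\[
-C\varepsilon|\Delta w|^2\le\re(\overline{\Delta w}\,\Delta G)\le C|\Delta w|^2,\qquad |G|\lesssim|n| .
\]
Also $|\Delta\rho|^2\le2\Omega$, so for any $\lambda>0$,
\[
|\Delta(\rho^2)|\,|\Delta w|\,|n|^\sharp\le\lambda(\rho^2)^\sharp|\Delta w|^2+C_\lambda\Omega\,(n^2)^\sharp .
\]
For small $\varepsilon$ and $\lambda$, the negative multiples of $(\rho^2)^\sharp|\Delta w|^2$ take at most half of the positive one. The terms with $\sigma^\sharp$ are $O(\int|\sigma|e)$. The term with $\Delta\sigma$ is $O(\int\Sigma|n|\sqrt e)$ by the Cauchy--Schwarz inequality in $y$.
\end{proof}

The nonlocal error in \eqref{vir} is small for wide weights. Let $\rho=\chi(x/R)$ with a fixed test function $\chi$, and put $h=y-x$. Then $\Omega\lesssim\min(1,h^2/R^2)$, and for given $h$ it vanishes outside a set of $x$ of measure $O(R+|h|)$. Since $w$ and $n$ are bounded, however much the phase winds,
\begin{equation}\label{sat}
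\iint K\Omega\,(|\Delta w|^2+n^2)\lesssim\int\frac{\min(1,h^2/R^2)(R+|h|)}{|h|^{1+\alpha}}\,dh\lesssim R^{1-\alpha}.
\end{equation}
The errors near the barriers are not small. They are controlled by the next lemma, the only place where the absence of internal modes is used.

\begin{lemma}\label{l2}
Let $a$ be nonexceptional. For all $L,\eta>0$ there are $Z_0,R_0,\varepsilon_0>0$ such that $\cE\le\varepsilon_0^2$ implies $\int_0^{Z_0}D_L\,dz\le\eta\int_0^{Z_0}\cE_{R_0}\,dz$.
\end{lemma}

\begin{proof}
On a fixed bounded square, as $\cE\to0$,
\begin{equation}\label{quad}
|\Delta w|^2=(1+o(1))\big[(\Delta\theta)^2+(\Delta(p/U))^2\big]
\end{equation}
uniformly. Let $D_L^0(p,\theta)$ be the resulting quadratic part of $D_L$. It is a compact form on $X$. We use the RAGE theorem \cite{CFKS}: if the generator of a unitary group $T(z)$ has no eigenvalues and $\mathcal C$ is compact, then $Z^{-1}\int_0^ZT(-z)\mathcal CT(z)\,dz\to0$ in norm. So we can fix $Z_0$ such that all solutions of \eqref{lin} obey
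\begin{equation}\label{rage}
\int_0^{Z_0}D_L^0\,dz\le\frac\eta2\int_0^{Z_0}\|(p,\theta)\|_X^2\,dz .
\end{equation}

If the lemma fails, there are solutions $w_j$ with energies tending to zero, and $R_j\to\infty$, such that $\int_0^{Z_0}D_L>\eta d_j^2$, where $d_j^2=\int_0^{Z_0}\cE_{R_j}$. Set $(\tilde p_j,\tilde\theta_j)=(p_j,\theta_j-c_j(z))/d_j$, where $c_j$ is the average of $\theta_j$ against a fixed test function of integral one. These pairs are bounded in $L^2(0,Z_0;H^s_{\rm loc})$. For a real test function $f$, Eq.~\eqref{w} gives
\begin{align*}
\frac d{dz}\int nf&=\iint J\,\Delta f\;r(x)r(y)\sin\Delta\theta,\\
\frac d{dz}\int U^2\theta f&=-\iint J\,\Delta f\;\frac{\Delta(n/U^2)\cos\Delta\theta}{4r(x)r(y)}-\int U^2nf+O\Big(\int|f|e\Big).
\end{align*}
In the second identity we take $\int U^2f=0$, which removes $c_j$.

The factors multiplying $J\Delta f$ are $O(|\Delta w|)$. After division by $d_j$, they are bounded in $L^2(J\,dx\,dy\,dz)$ on the set where $x$ or $y$ lies in the support of $f$. The remainder divided by $d_j$ is $O(\cE^{1/2})$ in $L^2(0,Z_0)$. Thus the integrals of $\tilde p_j,\tilde\theta_j$ against test functions are bounded in $H^1(0,Z_0)$. With the spatial bound, this gives a subsequence converging strongly in $L^2(0,Z_0;L^2_{\rm loc})$ to some $(p,\theta)$. By \eqref{quad} and Fatou's lemma,
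\[
\int_0^{Z_0}D_L^0\,dz\ge\eta,\qquad\int_0^{Z_0}\|(p,\theta)\|_X^2\,dz\le1 .
\]
The weak limits of the two factors, identified on bounded squares, are $\Delta\theta$ and $\frac12\Delta(p/U)$. So $(p,\theta)$ solves \eqref{lin} weakly, the second equation holding modulo constants. Its mollifications in $z$ take values in the maximal domain of the generator, so they are orbits of the unitary group. Hence $(p,\theta)$ is an orbit too, which contradicts \eqref{rage}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(i)]
We first choose a weight that absorbs $\sigma$. Let $\delta=\kappa/(2C_0)$, and pick $L_0>1$ with $|xU'/U|\le\delta$ for $|x|\ge L_0-1$. Let $\rho_0$ be smooth, even, nondecreasing in $|x|$ and constant for $|x|\ge L_0$. Require $\rho_0^2=\cosh mx$ for $|x|\le L_0-1$, where $m>\delta^{-1}\sup|U'/U|$. Then $|\int_0^x\rho_0^2|$ is at most $\rho_0^2/m$ on that interval, and at most $|x|\rho_0^2$ everywhere.

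Take $\rho=\rho_0\chi(x/R)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $|\sigma|\le\delta\rho^2$ for $|x|\le R$. By \eqref{tail}, $|\sigma|+|\sigma'|\lesssim\jx^{-\alpha}$, and hence $\Sigma\lesssim\jx^{-s}$, uniformly in $R$. Let $R\ge2L\ge4L_0$. The first term of \eqref{vir} is at least $\frac\kappa2\cE_R-CR^{-\alpha}$. The last one is controlled by
\[
\int\Sigma|n|\sqrt e\lesssim(D_L\cE_R)^{1/2}+L^{-s}\cE_R+R^{-s}.
\]

For the middle term, $\Omega$ is bounded by a constant times the sum of the corresponding quantities for $\chi(x/R)$ and for $\rho_0$. The former is covered by \eqref{sat}. The latter, $\Omega_0$, vanishes unless the segment from $x$ to $y$ meets $[-L_0,L_0]$, and
\[
\Omega_0\lesssim\min\big(h^2,\ \mathbf 1_{|x|\le L_0}+\mathbf 1_{|y|\le L_0}+|h|^{-1}\big).
\]
We split $\iint K\Omega_0|\Delta w|^2$ into three parts.
\begin{itemize}
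\item For $|h|\le L$, both points lie in $[-2L,2L]$ and the kernel $|h|^{1-\alpha}$ is integrable. Subtracting from $w$ its mean on that interval bounds this part by $C_LD_{2L}$.
\item For $|h|>L$, the term $|h|^{-1}$ contributes $O(\cE_R/L)$ when one point lies in $[-R,R]$. Otherwise the points lie on opposite sides of that interval, and the contribution is $O(R^{-\alpha})$.
\item For $|h|>L$ and $|x|\le L_0$, use Morrey's inequality $|\Delta w|^2\lesssim|h|^{\alpha-1}\cE_R$ if $|y|\le R$, and $|\Delta w|\lesssim1$ otherwise. This gives $O(\cE_R/L+R^{-\alpha})$. The case $|y|\le L_0$ is symmetric.
\end{itemize}
Since $\int K\Omega_0\,dy\lesssim\jx^{-\alpha}$, we also have $\iint K\Omega_0n^2\lesssim D_L+\cE_R/L+R^{-\alpha}$.

Now fix $L$ large. As $s\ge\alpha-1$, these estimates give
\[
\frac{dI[\varphi]}{dz}\ge\frac\kappa4\cE_R-C_1D_{2L}-CR^{1-\alpha},\qquad |I[\varphi]|\lesssim R\,\cE .
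\]
Apply Lemma~\ref{l2} to $D_{2L}$ with $\eta=\kappa/(8C_1)$, on consecutive intervals of length $Z_0$. Integration yields \eqref{main} when $R\ge\max(2L,R_0)$ and $Z$ is a multiple of $Z_0$. A leftover interval adds at most $Z_0\cE$ to the integral. Smaller $R$ are covered by enlarging $C$.
\end{proof}

\subsection{Convergence to the mode}

Estimate \eqref{main} still allows rare returns of energy to the barriers. To exclude them, we first improve it at large $z$. The weights expand with $z$, a device familiar from the Benjamin--Ono equation \cite{KenigMartel}.

\begin{lemma}\label{l3}
Under the assumptions of Theorem~\ref{t3}, for $1\le Z\le R$,
\[
\limsup_{z_0\to\infty}\frac1Z\int_{z_0}^{z_0+Z}\cE_{3R}\,dz\lesssim\frac{R^{2-\alpha}}Z+Z^{-1+1/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\chi_1\ge0$ be a test function that vanishes for $|x|\le1/2$ and equals $1$ for $1\le|x|\le2$. For $\ell\ge1$, take $\rho=\chi_1(x/\ell)$ and put $\Pi(z,\ell)=I[\varphi]/\ell$. This is bounded, by \eqref{I}. By \eqref{tail}, $\|\sigma\|_{C^1}\lesssim\ell^{-\alpha}$. Also $\partial_\ell(\varphi/\ell)=-x\rho^2/\ell^2$. So \eqref{vir}, \eqref{sat} and \eqref{I} give
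\begin{equation}\label{Pi}
\partial_z\Pi\ge\frac\kappa\ell\int\rho^2e-C\ell^{-\alpha},\qquad|\partial_\ell\Pi|\le\frac C\ell\int\rho^2e+C\ell^{-2}.
\end{equation}
Hence $d\Pi/dz\ge-C\ell(z)^{-\alpha}$ along any path with $|\ell'(z)|\le c$, for a small constant $c$. Choose $\ell(z)=\ell+c\min(z-z_1,z_2-z)$. Since $\alpha>1$, we get
\[
\Pi(z_2,\ell)\ge\Pi(z_1,\ell)-C\ell^{1-\alpha}\qquad\text{for all }z_2>z_1 .
\]
So the upper and lower limits of $\Pi(z,\ell)$ as $z\to\infty$ differ by at most $C\ell^{1-\alpha}$. Integrating \eqref{Pi} at fixed $\ell$ now gives
\[
\limsup_{z_0\to\infty}\int_{z_0}^{z_0+Z}\!\!\int_{\ell\le|x|\le2\ell}e\,dx\,dz\lesssim\ell^{2-\alpha}+Z\ell^{1-\alpha}.
\]
Sum over $\ell=2^jZ^{1/\alpha}\le3R$ with $j\ge0$, and use \eqref{main} for $|x|\le Z^{1/\alpha}$.
\end{proof}

It remains to show that returning energy would stay in $|x|\le3R$ over a distance much longer than $R^{2-\alpha}$. We use an almost conserved truncated energy, in the spirit of Ref.~\cite{CKSTT}. Let $S$ be convolution with $k_N(x)=Nk_1(Nx)$, where the Fourier transform of $k_1$ is a real even test function equal to $1$ near the origin. Put
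\[
w_N=S\psi/U,\qquad\zeta=\chi(x/R),\qquad F(z)=\int\zeta\,e[w_N]\,dx,
\]
where $e[w_N]$ is the density \eqref{energy} evaluated on $w_N$.

\begin{lemma}\label{l4}
Let $0<\gamma<(3\alpha-2)/4$, $1\le N\le R$, $L\le R$ and $Z\ge1$. Then
\begin{gather}
D_L\le C_L(F+N^{-\alpha}),\qquad F\lesssim\cE_{3R}+N^{-\alpha},\label{comp}\\
|F(z)-F(z_0)|\le C_\gamma Z\big(N^{-\gamma}+N^{\alpha-1}/R\big)\qquad\text{for }|z-z_0|\le Z .\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
Replacing $w$ by $w_N$ changes $w$ and $n$ by $O(N^{-s})$ in $L^2$. This gives the first bound in \eqref{comp}, and the second for the term $n^2$. Next,
\[
w_N-Sw=U^{-1}\int k_N(h)\big(U(x-h)-U(x)\big)w(x-h)\,dh
\]
is $O(N^{-1})$ in $H^s$. Minkowski's inequality gives $\iint\zeta(x)K|\Delta Sw|^2\lesssim\cE_{3R}+N^{-2}$. This completes \eqref{comp}.

The truncated field satisfies
\[
i\partial_zw_N=U^{-2}M[w_N]+f,\qquad f=U^{-1}\big(S\cN(v,\psi)-\cN(v,S\psi)\big).
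\]
By the product rule for $\Delta$,
\[
F'=2\re\ip{M[w_N]}{\zeta\partial_zw_N}-\re\ip\Gamma{\partial_zw_N},\qquad\Gamma(x)=\int J\,\Delta\zeta\,\Delta w_N\,dy .
\]
The term quadratic in $M[w_N]$ has zero real part. Both $M[w_N]$ and $\partial_zw_N$ are bounded in $H^{-s}$. Hence $|F'|\lesssim\|\Gamma\|_{H^s}+\|f\|_{H^s}$.

To estimate $\Gamma$, note that $[w_N]\lesssim1$ and $\|\partial_xw_N\|_{H^s}\lesssim N$. So $\|w_N(\cdot+h)-w_N\|_{H^s}\lesssim\min(N|h|,1+|h|^s)$, and
\[
\|\Gamma\|_{H^s}\lesssim\int\frac{\min(|h|/R,1)\min(N|h|,1+|h|^s)}{|h|^{1+\alpha}}\,dh\lesssim\frac{N^{\alpha-1}}R+R^{-s}.
\]
Here $R^{-s}\le N^{-\gamma}$, because $\gamma<s$.

For $f$ we use the commutator argument of Ref.~\cite{CET}. Let $\Psi=(v,\psi)$. In the Taylor expansion of the polynomial $\cN$ about $\Psi(x)$, the linear terms cancel, so
\[
|S\cN(\Psi)-\cN(S\Psi)|(x)\lesssim\int|k_N(h)|\,|\Psi(x-h)-\Psi(x)|^2dh .
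\]
The $L^2$ norm of this commutator is thus $O(N^{-s-\gamma}\|\Psi\|_{C^\gamma})$, and it contains only wavenumbers $O(N)$. The remaining part of $Uf$ is $(Sv-v)S\psi$, which is $O(N^{-1})$ in $H^s$. Therefore $\|f\|_{H^s}\lesssim N^{-\gamma}(1+\|\psi\|_{C^\gamma})$.

Finally, let $P_\lambda$ be a smooth projection to wavenumbers of size $\lambda\ge1$. Van der Corput's lemma gives $\|P_\lambda e^{-iz\Lambda}\|_{L^1\to L^\infty}\lesssim\lambda^{1-s}|z|^{-1/2}$. This yields the Strichartz estimate $\|P_\lambda e^{-iz\Lambda}u\|_{L^4_zL^\infty_x}\lesssim\lambda^{(2-\alpha)/4}\|u\|_2$ \cite{COX}. Since $[\psi]$ and $\|\cN\|_{H^s}$ are bounded, Duhamel's formula gives, on every unit interval of $z$,
\[
\|P_\lambda\psi\|_{L^4_zL^\infty_x}\lesssim\lambda^{(2-\alpha)/4-s}=\lambda^{-(3\alpha-2)/4}.
\]
Summing over dyadic $\lambda$ bounds $\int\|\psi\|_{C^\gamma}dz$ on unit intervals, uniformly. Integrating $F'$ proves \eqref{slow}.
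\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(ii)]
Compare $F(z_0)$ with its average over $[z_0,z_0+Z]$. Lemmas~\ref{l3} and \ref{l4} give
\begin{equation}\label{last}
\limsup_{z\to\infty}D_L(z)\le C_{L,\gamma}\Big(\frac{R^{2-\alpha}}Z+Z^{-1+1/\alpha}+N^{-\alpha}+ZN^{-\gamma}+\frac{ZN^{\alpha-1}}R\Big).
\end{equation}
The condition $\alpha>10/7$ says that $2-\alpha<(3\alpha-2)/4$. So we can choose $\gamma$ as in Lemma~\ref{l4} and $\nu<1$ with $\nu\gamma>2-\alpha$. Since also $1-\nu(\alpha-1)>2-\alpha$, there is $\tau$ with
\[
2-\alpha<\tau<\min\{\nu\gamma,\ 1-\nu(\alpha-1)\}.
\]
Take $N=R^\nu$ and $Z=R^\tau$, and let $R\to\infty$. Every term on the right of \eqref{last} tends to zero. Hence $D_L(z)\to0$. As $w$ is H\"older continuous in $x$, uniformly in $z$, it follows that $w(x,z)-w(0,z)\to0$ and $|w|\to1$ uniformly on $[-L,L]$. This is \eqref{conv}.
\end{proof}

\section{Conclusion}\label{s4}

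We have proved that the bubbles and W-shaped modes of Ref.~\cite{Zeng} exist, are unique and minimize the energy for all parameters. Outside a discrete set of barrier heights they have no internal modes. For such heights and $1<\alpha<2$, small perturbations are radiated away at the averaged rate \eqref{main}. For $\alpha>10/7$, a range that includes the value $1.6$ used in the simulations of Ref.~\cite{Zeng}, the modes are asymptotically stable in the sense of \eqref{conv}.

Three questions remain open. We do not know whether exceptional heights exist: the proof excludes them for low barriers but does not locate them otherwise. For $1<\alpha\le10/7$ we obtain relaxation only on average, and we do not claim that $10/7$ is a true threshold. For $\alpha\le1$, nonlinear relaxation is not proved.

\begin{thebibliography}{99}
\bibitem{KLD} Yu. S. Kivshar and B. Luther-Davies, Phys. Rep. \textbf{298}, 81 (1998).
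\bibitem{Bar} I. V. Barashenkov, A. D. Gocheva, V. G. Makhankov, and I. V. Puzynin, Physica D \textbf{34}, 240 (1989).
\bibitem{BGS} F. B\'ethuel, P. Gravejat, and D. Smets, Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation, arXiv:1212.5027.
\bibitem{KM} M. Kowalczyk and Y. Martel, A new proof of a Liouville theorem for the one dimensional Gross--Pitaevskii equation, arXiv:2507.03966.
\bibitem{HM} J. Holmer and N. Malik, Direct virial estimates and asymptotic stability of gray solitons, arXiv:2611.40174.
\bibitem{ILR} I. Ianni, S. Le Coz, and J. Royer, On the Cauchy problem and the black solitons of a singularly perturbed Gross--Pitaevskii equation, arXiv:1506.03761.
\bibitem{Laskin} N. Laskin, Phys. Lett. A \textbf{268}, 298 (2000).
\bibitem{Longhi} S. Longhi, Opt. Lett. \textbf{40}, 1117 (2015).
\bibitem{Zeng} L. Zeng, B. A. Malomed, D. Mihalache, Y. Cai, X. Lu, Q. Zhu, and J. Li, Bubbles and W-shaped solitons in Kerr media with fractional diffraction, arXiv:2104.04287.
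\bibitem{PT} Effects of fractional diffraction on nonlinear PT phase transitions and stability of dark solitons and vortices, arXiv:2502.07146.
\bibitem{PS} R. G. Plaza and M. A. S\'anchez-Alc\'antara, Orbital stability of standing waves for defocusing fractional nonlinear Schr\"odinger equations with a delta potential, arXiv:2610.27771.
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{FLS} R. L. Frank, E. H. Lieb, and R. Seiringer, J. Amer. Math. Soc. \textbf{21}, 925 (2008).
\bibitem{Gerard} P. G\'erard, Ann. Inst. H. Poincar\'e C \textbf{23}, 765 (2006).
\bibitem{ILS} A. Ishida, J. L\H{o}rinczi, and I. Sasaki, Absence of embedded eigenvalues for non-local Schr\"odinger operators, arXiv:2109.01564.
\bibitem{AC} J. Aguilar and J. M. Combes, Commun. Math. Phys. \textbf{22}, 269 (1971).
\bibitem{How} J. S. Howland, Pacific J. Math. \textbf{55}, 157 (1974).
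\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Secs. II.1 and VII.1.
\bibitem{AIT} T. Alazard, M. Ifrim, and D. Tataru, Amer. J. Math. \textbf{144}, 607 (2022).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987), Chap. 5.
\bibitem{KenigMartel} C. E. Kenig and Y. Martel, Rev. Mat. Iberoam. \textbf{25}, 909 (2009).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Math. Res. Lett. \textbf{9}, 659 (2002).
\bibitem{CET} P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. \textbf{165}, 207 (1994).
\bibitem{COX} Y. Cho, T. Ozawa, and S. Xia, Commun. Pure Appl. Anal. \textbf{10}, 1121 (2011).
\end{thebibliography}

\end{document}
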